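# Short proofs of the Gu–Zheng theorems on Toeplitz semi-commutators on the bidisc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu and Zheng determined when $T_fT_g-T_{fg}$ is zero or of finite rank on the Hardy space of the bidisc, and found a necessary condition for its compactness. We prove both theorems together in a page. The only function theory needed is that a nonzero $H^2$ function cannot vanish on a set of positive measure. We also prove their compactness criterion for product symbols, correcting its statement. There, one explicit subharmonic function replaces the distribution function inequality and the two-parameter Littlewood–Paley argument.

## 1. Introduction

Let $\mathbb D$ be the unit disc and $\mathbb T$ the unit circle with normalized measure $m$. Let $P$ be the projection of $L^2=L^2(\mathbb T)$ onto $H^2$, and let $Q=I-P$. For $a\in L^\infty$, $h\in H^2$ and $\lambda\in\mathbb D$, put
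$$T_ah=P(ah),\qquad H_ah=Q(ah),\qquad k_\lambda(\zeta)=\frac{(1-|\lambda|^2)^{1/2}}{1-\bar\lambda\zeta}.$$
Toeplitz and Hankel operators on $H^2(\mathbb T^2)$ are defined in the same way, using the projection $\mathbf P$ of $L^2(\mathbb T^2)$ onto that space. The variables on $\mathbb T^2$ are $z,w$. Throughout,
$$f,g\in L^\infty(\mathbb T^2),\qquad A=T_fT_g-T_{fg}.$$

The following are the three theorems of Gu and Zheng [7].

**Theorem 1.** *The following are equivalent.*

1. *$A$ has finite rank.*
2. *$A=0$.*
3. *In each of the two variables, either $\bar f$ or $g$ is analytic.*

**Theorem 2.** *Suppose that $A$ is compact, and extend $f,g$ harmonically in the first variable. Then for almost every $w\in\mathbb T$,*
$$\frac{\partial f}{\partial z}(z,w)\,\frac{\partial g}{\partial\bar z}(z,w)=0\qquad\text{for all }z\in\mathbb D .$$
*The same holds with the variables interchanged.*

In [7] this is written "for all" $w$, which for $L^\infty$ symbols must mean almost all. For continuous symbols our proof gives every $w$.

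**Theorem 3.** *Let $f=f_1(z)f_2(w)$ and $g=g_1(z)g_2(w)$, where $f_i,g_i\in L^\infty$ are nonzero. Then $A$ is a nonzero compact operator if and only if, for $i=1,2$,*

* (i) *$f_ig_i=0$, and*
* (ii) *$\|H_{\bar f_i}k_\lambda\|\,\|H_{g_i}k_\lambda\|\to0$ as $|\lambda|\to1$.*

Condition (ii) is the one that the proof in [7] uses in both directions. The statement in the arXiv version of [7] has instead a two-variable limit, asserted there to be equivalent to (ii). Section 5 shows that the theorem is false with that limit in place of (ii).

### Previous proofs

Theorem 1 is the bidisc version of a theorem of Brown and Halmos [3]. In [7] it is reduced, by a computation with Hankel operators, to a quoted theorem on finite rank products of Toeplitz operators in one variable.

Theorem 2 has a separate and much longer proof in [7]. The Berezin transform of $A$ is split into five terms, which are averaged over rotations. Their boundary continuity and harmonicity are then analysed, a Laplacian is computed at the origin, and the result is transported by Möbius maps.

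The proof of Theorem 3 uses Zheng's criterion [12] for compactness of a product of Hankel operators, which complements the theorem of Axler, Chang, Sarason and Volberg [1, 10]. It also applies Zheng's distribution function inequality inside a two-parameter Littlewood–Paley formula.

Polydisc extensions and related results are due to Ding [4], Gu [6] and Yu [11]. I know of no shorter published proofs of the three theorems than those of [7]. My detailed comparison is with its arXiv version, as I did not have the full texts of [4, 6, 11].

### What is new

* **One argument proves Theorems 1 and 2.** Identity (1) below is the one used in [7] for Theorem 1. We read it off from a matrix product and observe that it also gives Theorem 2, so the whole Berezin transform argument is unnecessary. The one-variable theorem quoted in [7] is proved here in a few lines.
* **Theorem 3 needs no two-variable estimates.** It reduces to one variable by a tensor product.
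* **Zheng's criterion gets a short proof.** We do not quote it, since it contains the analytic difficulty of Theorem 3. The new tool is Lemma 6, which removes the distribution function inequality and the area integral.

## 2. Proof of Theorems 1 and 2

We use the F. and M. Riesz uniqueness theorem: *a function in $H^2$ that vanishes on a subset of $\mathbb T$ of positive measure is zero.*

Both parts of the next lemma are classical. The limit in (a) is the idea behind the asymptotic Toeplitz operators of Barría and Halmos [2]. Part (b) is familiar from the zero product problem; compare [8].

**Lemma 4.** *Let $a,b\in L^\infty(\mathbb T)$.*

* (a) *If $T_aT_b$ is compact, then $ab=0$.*
* (b) *If $ab=0$ and $a,b$ are nonzero, then $T_a$ and $T_b$ are injective.*

*Hence $T_aT_b$ has finite rank only if $a=0$ or $b=0$.*

*Proof.* (a) The projections $R_n=\bar w^nPw^n$ onto the frequencies $\ge -n$ tend strongly to $I$. Thus
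$$\|T_aT_bw^n\|=\|R_n(aR_nb)\|\longrightarrow\|ab\|_2 .$$
The limit is $0$, because $w^n\to0$ weakly and $T_aT_b$ is compact.

(b) Suppose $T_ah=0$. Then $\overline{ah}$ lies in $H^2$ and vanishes on $\{b\ne0\}$, so $ah=0$. Now $h$ vanishes on $\{a\neq0\}$, so $h=0$. The same argument applies to $T_b$.

The last assertion follows because an injective operator on $H^2$ has infinite rank. ∎

Expand the symbols in the first variable:
$$f=\sum_{j\in\mathbb Z}a_j(w)z^j,\qquad g=\sum_{j\in\mathbb Z}b_j(w)z^j .$$
The coefficients are bounded, since $a_j(w)=\int f(z,w)\bar z^j\,dm(z)$ and similarly for $b_j$. With respect to $H^2(\mathbb T^2)=\bigoplus_{j\ge0}z^jH^2$, the operator $T_f$ is the block Toeplitz matrix $[T_{a_{j-k}}]_{j,k\ge0}$. Therefore
$$(T_fT_g)_{j,k}=\sum_{n\ge0}T_{a_{j-n}}T_{b_{n-k}},$$
with strong convergence. For $j,k\geq1$, the terms with $n\ge1$ add up to $(T_fT_g)_{j-1,k-1}$. The matrix of $T_{fg}$ is constant along diagonals, so
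$$\boxed{\,A_{j,k}-A_{j-1,k-1}=T_{a_j}T_{b_{-k}}\qquad(j,k\ge1).\,}\tag{1}$$

**Proof of Theorem 2.** The blocks of a compact operator are compact. By (1) and Lemma 4(a),
$$a_j(w)\,b_{-k}(w)=0\qquad\text{for all }j,k\ge1\tag{2}$$
outside a single null set of $w$. For every such $w$ and every $z\in\mathbb D$,
$$\frac{\partial f}{\partial z}\,\frac{\partial g}{\partial\bar z}=\sum_{j,k\ge1}jk\,a_j(w)b_{-k}(w)\,z^{j-1}\bar z^{k-1}=0 .$$
If $f,g$ are continuous, so are their coefficients, and (2) holds for every $w$. The other variable is symmetric. ∎

**Proof of Theorem 1.** Suppose $A$ has finite rank. By (1) and Lemma 4, for every pair $j,k\ge1$ either $a_j=0$ or $b_{-k}=0$. So either $a_j=0$ for all $j\ge1$, or $b_{-k}=0$ for all $k\ge1$. That is, $\bar f$ or $g$ is analytic in $z$. The same holds for $w$, which proves statement 3.

Now assume statement 3. Let $P_i,Q_i$ denote $P,Q$ acting in the $i$th variable. Since $\mathbf P=P_1P_2$,
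$$A=-\mathbf Pf(I-\mathbf P)g\mathbf P=-\mathbf Pf\,(Q_1+Q_2P_1Q_2)\,g\mathbf P .$$
For each $i$, the hypothesis gives $\mathbf PfQ_i=0$ or $Q_ig\mathbf P=0$. Hence $A=0$. Finally, the zero operator has finite rank. ∎

*Remark.* Theorem 1 itself implies the uniqueness theorem for bounded functions. Given $b\in H^\infty$, let $a$ be the indicator of $\{b=0\}$, and take $f=za(w)$ and $g=\bar zb(w)$. Then $A=0$, so Theorem 1 forces $a=0$ or $b=0$.

## 3. Proof of Theorem 3

We use the following criterion, which is proved in Section 4.

**Proposition 5** (Zheng [12]). *For $u,v\in L^\infty(\mathbb T)$, the operator $H_u^*H_v$ is compact if and only if $\|H_uk_\lambda\|\,\|H_vk_\lambda\|\to0$ as $|\lambda|\to1$.*

Put $B_i=T_{f_i}T_{g_i}$. Whenever $fg=0$ we have $A=B_1\otimes B_2$. Recall that a tensor product of two nonzero operators is nonzero, and is compact exactly when both factors are compact.

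Suppose $A$ is compact and nonzero. By Theorem 1 there is a variable, say $z$, in which neither $\bar f$ nor $g$ is analytic. So $\hat f_1(j)\hat g_1(-k)\ne0$ for some $j,k\ge1$. Equation (2) reads
$$\hat f_1(j)\hat g_1(-k)\,f_2g_2=0,$$
so $f_2g_2=0$. Thus $A=B_1\otimes B_2$, and $B_1$ is compact. Lemma 4(a) gives $f_1g_1=0$. Hence (i) is necessary.

Now assume (i). Then $A=B_1\otimes B_2$, and both factors are nonzero by Lemma 4(b). So $A\ne0$, and $A$ is compact exactly when both operators
$$B_i=T_{f_i}T_{g_i}-T_{f_ig_i}=-H_{\bar f_i}^*H_{g_i}$$
are compact. By Proposition 5, this is condition (ii). ∎

The examples in [7] of nonzero compact semi-commutators do not even need Proposition 5. Take nonzero continuous $f_i,g_i$ satisfying (i). Each $H_{g_i}$ is compact, by uniform approximation of $g_i$ by trigonometric polynomials. So $B_1\otimes B_2$ is compact and nonzero.

## 4. Proof of the one-variable criterion

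Let $\tau_\lambda(\zeta)=(\lambda-\zeta)/(1-\bar\lambda\zeta)$, and write the Poisson integral as
$$E_\lambda h=\int h\,|k_\lambda|^2\,dm=\int h\circ\tau_\lambda\,dm .$$
Let $d\mu=\frac2\pi\log\frac1{|\lambda|}\,dx\,dy$ on $\mathbb D$, where $\lambda=x+iy$. The letter $C$ denotes absolute constants.

We use four textbook facts; see [5].

* **M. Riesz theorem.** $P$ and $Q$ are bounded on $L^p$ for $1<p<\infty$.
* **Maximal theorem.** For $1<p<\infty$, the function $\zeta\mapsto\sup\{E_\lambda|h|:|\zeta-\lambda|<2(1-|\lambda|)\}$ has $L^p$ norm at most $C_p\|h\|_p$.
* **Jensen's formula.** If $V\ge0$ is continuous and subharmonic on $\mathbb D$, then $\Delta V$ is a positive measure and
$$\frac1{2\pi}\int_{\mathbb D}\log\frac1{|\lambda|}\,d(\Delta V)\le\sup_{r<1}\int V(r\zeta)\,dm(\zeta).$$
* **Littlewood–Paley identity.** If $F,G\in H^2$ vanish at $0$, then $\langle F,G\rangle=\int F'\overline{G'}\,d\mu$. This is checked on monomials.

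**Lemma 6.** *Let $F\in H^2$, let $M\in L^2$ satisfy $M\ge|F|$ on $\mathbb T$, and let $\varepsilon>0$. Put*
$$\Omega=\{\lambda\in\mathbb D:\ E_\lambda|F|-|F(\lambda)|\le\varepsilon E_\lambda M\}.$$
*Then $\int_\Omega|F'|^2\,d\mu\le8\varepsilon\|M\|_2^2$.*

*Proof.* We may assume $F\ne0$. Define
$$U(\lambda)=\max\{0,\ |F(\lambda)|-E_\lambda|F|+2\varepsilon E_\lambda M\}.$$
This is the positive part of the sum of $|F|$ and a harmonic function. So $U$ and $U^2$ are continuous and subharmonic. Since $|F(\lambda)|\le E_\lambda|F|$, we have $U(\lambda)\le2\varepsilon E_\lambda M$.

At a point $\lambda\in\Omega$ with $F(\lambda)\neq0$ we have $U(\lambda)\ge\varepsilon E_\lambda M\ge\varepsilon|F(\lambda)|>0$. Hence $U$ is smooth near that point, and at the point
$$\Delta(U^2)\ge2U\Delta U=2U\,\frac{|F'|^2}{|F|}\ge2\varepsilon|F'|^2 .$$
The zeros of $F$ have area zero, and $\Delta(U^2)$ is a positive measure on all of $\mathbb D$. Jensen's formula therefore gives
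$$\frac\varepsilon2\int_\Omega|F'|^2\,d\mu\le\sup_{r<1}\int U(r\zeta)^2\,dm(\zeta)\le4\varepsilon^2\|M\|_2^2 .\qquad∎$$

For $\phi\in H^2$, the function $F=\overline{H_v\phi}$ lies in $H^2$ and vanishes at $0$. Define a linear operator $D_v:H^2\to L^2(\mu)$ by $D_v\phi=\overline{F'}$. By the Littlewood–Paley identity,
$$H_u^*H_v=D_u^*D_v,\qquad\|D_v\|\le\|v\|_\infty .$$

The unitary $h\mapsto(h\circ\tau_\lambda)k_\lambda$ of $L^2$ maps $H^2$ onto itself and sends $v\circ\tau_\lambda$ to $vk_\lambda$. Hence
$$\|Q(v\circ\tau_\lambda)\|_2=\|H_vk_\lambda\|.\tag{3}$$

**Lemma 7.** *Let $\|v\|_\infty\le1$ and $\delta>0$. If $\|H_vk_\lambda\|\le\delta$ on a measurable set $X\subset\mathbb D$, then $\|1_XD_v\|\le C\delta^{1/12}$.*

*Proof.* Let $\phi\in H^2$ and $F=\overline{H_v\phi}$. By Cauchy–Schwarz and the M. Riesz theorem,
$$\|Qv\|_6^6\le\|Qv\|_2\,\|Qv\|_{10}^5\le C\|Qv\|_2 .$$
Since $\phi\,Pv$ is analytic, $Q(v\phi)=Q(\phi\,Qv)$. The M. Riesz theorem on $L^{6/5}$ and Hölder's inequality give
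$$\|Q(v\phi)\|_1\le C\|\phi\,Qv\|_{6/5}\le C\|Qv\|_6\|\phi\|_{3/2}\le C\|Qv\|_2^{1/6}\|\phi\|_{3/2}.$$
Apply this to $v\circ\tau_\lambda$ and $\phi\circ\tau_\lambda$. We have $Q((v\phi)\circ\tau_\lambda)=\overline{F\circ\tau_\lambda-F(\lambda)}$. So by (3), for $\lambda\in X$,
$$E_\lambda|F|-|F(\lambda)|\le E_\lambda|F-F(\lambda)|\le C\delta^{1/6}\big(E_\lambda|\phi|^{3/2}\big)^{2/3}.\tag{4}$$

Put
$$N(\zeta)=\sup\big\{(E_\lambda|\phi|^{3/2})^{2/3}:\ |\zeta-\lambda|<2(1-|\lambda|)\big\}.$$
The maximal theorem on $L^{4/3}$ gives $\|N\|_2\le C\|\phi\|_2$. For fixed $\lambda$, the set $\{\zeta\in\mathbb T:|\zeta-\lambda|<2(1-|\lambda|)\}$ has length at least $2(1-|\lambda|)$. On it, $|k_\lambda|^2\ge1/(4(1-|\lambda|))$. Consequently
$$(E_\lambda|\phi|^{3/2})^{2/3}\le4\pi E_\lambda N .$$

By (4), $X$ is contained in the set $\Omega$ of Lemma 6 with $M=|F|+N$ and $\varepsilon=C\delta^{1/6}$. Since $\|M\|_2\le C\|\phi\|_2$, that lemma gives
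$$\int_X|F'|^2\,d\mu\le C\delta^{1/6}\|\phi\|_2^2 .\qquad∎$$

The use of Hölder's inequality and a maximal function of exponent below $2$ comes from [1, 12]. Using an explicit subharmonic function is in the spirit of Uchiyama's lemma, which Treil [9] applied to the boundedness of a single Hankel operator.

**Proof of Proposition 5.** We may assume $\|u\|_\infty,\|v\|_\infty\le1$.

*Sufficiency.* Given $\delta>0$, choose $r<1$ such that $\|H_uk_\lambda\|\|H_vk_\lambda\|\le\delta^2$ for $|\lambda|\ge r$. Partition this annulus into measurable sets $X,Y$ with $\|H_vk_\lambda\|\le\delta$ on $X$ and $\|H_uk_\lambda\|\le\delta$ on $Y$. Then
$$H_u^*H_v=D_u^*(1_{r\mathbb D}D_v)+D_u^*(1_XD_v)+(1_YD_u)^*D_v .$$
The first term is compact, because weak convergence in $H^2$ implies uniform convergence of derivatives on $r\mathbb D$. The other two have norm at most $C\delta^{1/12}$ by Lemma 7. Letting $\delta\to0$ shows that $H_u^*H_v$ is compact.

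*Necessity.* We follow Zheng's rank one argument. Suppose $K=H_u^*H_v=T_{\bar uv}-T_{\bar u}T_v$ is compact, and let $S=T_{\tau_\lambda}$. Since $S^*T_hS=T_h$ for every $h\in L^\infty$,
$$K-S^*KS=S^*T_{\bar u}(I-SS^*)T_vS .$$
Here $I-SS^*$ is the projection onto $\mathbb Ck_\lambda$. From $\bar\tau_\lambda k_\lambda=-\bar\zeta\,\overline{k_\lambda}$ we get $S^*T_{\bar u}k_\lambda=-\bar\zeta\,\overline{H_uk_\lambda}$, and likewise for $v$. Thus
$$\|K-S^*KS\|=\|H_uk_\lambda\|\,\|H_vk_\lambda\| .$$
As $\lambda\to\xi\in\mathbb T$, we have $\tau_\lambda\to\xi$ boundedly almost everywhere, so $S^*\to\bar\xi I$ strongly. It follows that $S^*KS\to K$ in norm: this is immediate for rank one operators and passes to compact operators by approximation. Since $\xi$ was arbitrary and $\mathbb T$ is compact, the product tends to $0$ as $|\lambda|\to1$. ∎

## 5. Why Theorem 3 must be stated with condition (ii)

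In place of (ii), the arXiv version of [7] states
$$\lim_{\lambda\to\mathbb T^2}\|H_{\bar f}k_\lambda\|\,\|H_gk_\lambda\|=0,\qquad k_\lambda=k_{\lambda_1}(z)k_{\lambda_2}(w).\tag{$*$}$$
Its claimed equivalence with (ii) rests on factoring these norms into one-variable Hankel norms. That factorization fails, because $I-\mathbf P\ne Q_1Q_2$. We show that neither reading of the limit gives a true statement.

Let $\chi$ be the indicator of the upper half circle. In both examples $f_1=\chi$, and $f_2,g_2$ are nonzero continuous functions with $f_2g_2=0$.

**At the distinguished boundary, (i) and $(*)$ are not sufficient.** Take $g_1=1-\chi$. Then (i) holds. So does $(*)$, since
$$\|H_{\bar f}k_\lambda\|\,\|H_gk_\lambda\|\le\|f_2k_{\lambda_2}\|\,\|g_2k_{\lambda_2}\|\to0\qquad(|\lambda_2|\to1).$$
For $0<r<1$ we have $\chi\circ\tau_r=1-\chi$. By (3),
$$\|H_{\bar f_1}k_r\|\,\|H_{g_1}k_r\|=\|Q\chi\|_2^2>0 .$$
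So (ii) fails, and $A$ is not compact.

**At the full boundary of $\mathbb D^2$, $(*)$ is not necessary.** Let $O$ be the outer function with modulus $\operatorname{Im}\zeta$ on the upper half circle and modulus $1$ on the lower half. Take $g_1=(1-\chi)O$, so that (i) holds.

The function $O$ is continuous on the open upper half circle, where $\log|O|$ is real analytic. It tends to $0$ at both ends of that arc. So $\chi O$ is continuous on $\mathbb T$, and $H_{g_1}=-H_{\chi O}$ is compact. By Theorem 3, $A$ is compact and nonzero.

However, $\|f_1k_r\|^2=\|g_1k_r\|^2=\frac12$ for $0<r<1$. Since $I-\mathbf P\ge Q_2$,
$$\|H_{\bar f}k_{(r,0)}\|\,\|H_gk_{(r,0)}\|\ge\tfrac12\,\|Q\bar f_2\|_2\,\|Qg_2\|_2 .$$
The right side does not depend on $r$, and it is positive by the uniqueness theorem. So the limit fails as $(r,0)\to(1,0)$.
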